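\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Maps}{\mathcal{N}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\sgn}{sgn}

\title{Strongly Exponential $\epsilon$-Sensitive Lower Bounds\\ for Spanning Tree Polynomials}
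\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ST(G)$ be the rooted spanning tree polynomial of a connected graph $G$ on $n$ vertices, and let $F(G)$ be the full set-multilinear polynomial in the same variables. We prove that, for every regular expander $G$, the polynomials $F(G)\pm\epsilon\cdot\ST(G)$ need monotone circuits of size $\epsilon\cdot 2^{\Omega(n)}$. Any degree and any constant spectral gap are allowed. Cubic expanders give a polynomial in $\VP$ with an $\epsilon$-sensitive lower bound that is strongly exponential in the number of variables. This solves an open problem of Chattopadhyay, Datta, Ghosal and Mukhopadhyay \cite{CDGM22}, and it contains both of their main theorems. Such a bound was previously known for a polynomial in $\VNP$ \cite{CGM22}.

We also determine exactly which families of graphs behave in this way. A lower bound of $2^{\Omega(n)}$ holds throughout a range $\epsilon\ge 2^{-\Omega(n)}$ if and only if the graphs contain weighted expanders on $\Omega(n)$ vertices.
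\end{abstract}

\section{Introduction}\label{sec:intro}

How much can an arithmetic circuit save by subtracting? Valiant \cite{Val80}, and then Jerrum and Snir \cite{JS82}, exhibited polynomials in $\VP$ whose monotone complexity is exponential in the square root of the number of variables. The example of Jerrum and Snir is the spanning tree polynomial of the complete graph. This separation has since been strengthened in two directions.

The first direction is quantitative. A lower bound is \emph{strongly exponential} if it is exponential in the number of variables. For multilinear polynomials no larger bound is possible. Chattopadhyay, Datta, Ghosal and Mukhopadhyay \cite{CDGM22} proved such a bound for the spanning tree polynomial of a $d$-regular graph, when $d$ is a large constant and the second eigenvalue is $d^{1-\Omega(1)}$. Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff \cite{CFMSY25} later proved one for a polynomial with small depth-three circuits.

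The second direction is robustness. Let $f$ be set-multilinear, and let $F$ be the sum of all set-multilinear monomials. Hrube\v{s} \cite{Hru20} showed that a small set-multilinear circuit for $f$ yields a small monotone circuit for $F+\epsilon f$, once $\epsilon>0$ is small enough. Monotone lower bounds for $F\pm\epsilon f$ are called \emph{$\epsilon$-sensitive}. They cannot be proved from the set of monomials alone. The first such bound is due to Chattopadhyay, Datta and Mukhopadhyay \cite{CDM21}. The second main theorem of \cite{CDGM22} gives one inside $\VP$: for the complete graph on $n$ vertices, the size must be $2^{\Omega(n)}$ when $\epsilon\ge2^{-\Omega(n)}$. That polynomial has about $n^2$ variables, so the bound is not strongly exponential.

The second open problem of \cite{CDGM22} asks for a bound that has both features, and so subsumes both theorems of that paper. Chattopadhyay, Ghosal and Mukhopadhyay \cite{CGM22} obtained a strongly exponential $\epsilon$-sensitive bound for a polynomial in $\VNP$, built from the graph inner product function. The recent superpolynomial lower bounds for general circuits (see \cite{Raz26} for an account) imply bounds for every $\epsilon>0$, but those bounds are not exponential and concern polynomials outside $\VP$. To our knowledge, the problem has remained open for $\VP$. We solve it for the spanning tree polynomial itself, under a hypothesis on the graph that is also necessary.

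\subsection*{Details of Our Results}

Let $G$ be a connected simple graph on $[n]$ with root $1$. Let $\Maps(G)$ be the set of maps $\nu$ that send each vertex $v\ne1$ to one of its neighbours, and put $x^\nu=\prod_{v\ne1}x_{v,\nu(v)}$. The maps without a cycle are the spanning trees oriented towards the root. Define
\[
F(G)=\sum_{\nu\in\Maps(G)}x^\nu=\prod_{v\ne1}\ \sum_{u\sim v}x_{v,u},
\qquad
\ST(G)=\sum_{\nu\in\Maps(G)\text{ acyclic}}x^\nu .
\]
By the matrix tree theorem, $\ST(G)$ is a determinant of linear forms of order $n-1$. It therefore has algebraic branching programs of polynomial size.

\begin{definition}
A \emph{$\beta$-expander in $G$} is a set $U$ of vertices together with a symmetric stochastic matrix $P$ indexed by $U$, such that $P(u,v)=0$ for distinct non-adjacent $u,v$, and the second largest eigenvalue of $P$ is at most $1-\beta$.
\end{definition}

For example, a $d$-regular graph with second eigenvalue at most $(1-\beta)d$ contains a $\beta$-expander on all its vertices.

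\begin{theorem}\label{thm:lower}
For every $\beta\in(0,1]$ there are $\eta>0$ and $N_0$ with the following property. Let $G$ be a connected graph that contains a $\beta$-expander on $N\ge N_0$ vertices. Then, for every $\epsilon\in(0,1]$, each of the polynomials
\[
F(G)+\epsilon\cdot\ST(G)\qquad\text{and}\qquad F(G)-\epsilon\cdot\ST(G)
\]
has monotone complexity at least $\epsilon\,2^{\eta N}$. The polynomial $\ST(G)$ has monotone complexity at least $2^{\eta N}$.
\end{theorem}

For an explicit family of cubic expanders there are $3(n-1)$ variables. The monotone complexity of $F(G)\pm\epsilon\cdot\ST(G)$ is then $2^{\Theta(n)}$ for all $2^{-\eta n/2}\le\epsilon\le1$, where the upper bound comes from listing the monomials. The theorem also holds with $\prod_{v\ne1}\sum_{u\in[n]}x_{v,u}$ in place of $F(G)$, since the extra variables can be set to zero. So both main theorems of \cite{CDGM22} are special cases. The result is incomparable with that of \cite{CFMSY25}, whose upper bound lies in a smaller class.

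Our second theorem is a converse.

\begin{theorem}\label{thm:upper}
For every $\alpha>0$ there are $\beta>0$ and $n_0$ with the following property. Let $G$ be a connected graph on $n\ge n_0$ vertices that contains no $\beta$-expander on $\beta n$ or more vertices. Then $F(G)\pm\epsilon\cdot\ST(G)$ have monotone circuits of size at most $2^{\alpha n}$ for all $0\le\epsilon\le2^{-\alpha n}$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
For a family of connected graphs $G_n$, where $G_n$ has $n$ vertices, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $\beta>0$ and all large $n$, the graph $G_n$ contains a $\beta$-expander on at least $\beta n$ vertices.
\item[(b)] For some $\eta>0$ and all large $n$, the polynomials $F(G_n)\pm\epsilon\cdot\ST(G_n)$ have monotone complexity at least $2^{\eta n}$ whenever $2^{-\eta n}\le\epsilon\le1$.
\end{enumerate}
\end{corollary}

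For graphs of bounded degree, (a) is equivalent to having treewidth $\Omega(n)$, by \cite{BPTW10} and Cheeger's inequality. We do not prove a lower bound for arbitrarily small $\epsilon$. That would require an exponential lower bound for set-multilinear circuits.

We now outline the proof of Theorem~\ref{thm:lower}. The argument of \cite{CDGM22} encodes the inner product function by a chain of small gadgets, and places the chain at random in the complete graph. The chain contains $\Omega(n)$ disjoint undirected cycles. It cannot be placed in an expander of logarithmic girth, so we need a different hard problem.

Our problem has a constant number of layers, arranged in a ring. Each node holds one bit, which selects one of two random pointers into the next layer. The bits of one layer act as switches that can break a cycle. We test acyclicity against the parity of the switches on a cycle of linear length. A player can correlate with this parity only by knowing which of her switches lie on the cycle. This set depends on the bits of both players, for every balanced division of the bits, and it is very unlikely to survive when the other player's bits are resampled.

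The analysis needs only that the pointers are close to uniform in the cut norm. Short random walks provide such pointers, along disjoint paths, in any expander.

\subsection*{Organization.}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:transfer} reduces the lower bound to the construction of a test function. Section~\ref{sec:pointer} constructs it for the pointer problem, and Section~\ref{sec:embed} embeds that problem in an expander. Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Notation}
We write $J$ for the all-ones matrix and $\one_X$ for the indicator vector of a set $X$. For a matrix $M$, let $M(X,Y)=\one_X^{\top}M\one_Y$. Two disjoint sets of vertices are \emph{adjacent} if an edge joins them.

The variables $x_{v,u}$ with a fixed first index $v$ form a \emph{block}. A polynomial is \emph{set-multilinear in $A$} if each of its monomials is a product of one variable from each block $v\in A$. A monotone circuit has sum and product gates of fan-in two, and its inputs are variables and nonnegative reals. Its size is the number of gates, inputs included.

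\subsubsection*{Structure of Monotone Circuits}
The following decomposition is standard (see \cite{Val80,Yeh19}). We include the proof because we balance the partitions on a prescribed set. A partition $(A,B)$ of the blocks is \emph{balanced on $D$} if $|A\cap D|\ge|D|/3$ and $|B\cap D|\ge|D|/3$.

\begin{lemma}\label{lem:decomp}
Let $g$ be set-multilinear in $I$, with a monotone circuit of size $s$, and let $D\subseteq I$ with $|D|\ge3$. Then $g$ is a sum of at most $s$ products $a\cdot b$. In each product, $a$ and $b$ have nonnegative coefficients and are set-multilinear in the two sides of a partition of $I$ that is balanced on $D$.
\end{lemma}

\begin{proof}
Assume $g\ne0$. Eliminate the gates that compute zero, and then the gates with no path to the output. Let $a_q$ be the polynomial at a remaining gate $q$. As nothing cancels, there is a monomial whose product with each monomial of $a_q$ occurs in $g$. So $a_q$ is set-multilinear in some set $A_q$. A sum gate has the same set as its children, and a product gate has the disjoint union of their sets.

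Start at the output. Move to a child with the largest $|A_q\cap D|$ until this number is at most $2|D|/3$. At that gate $q$ it is at least $|D|/3$. Replace $q$ by a new variable. The output has degree one in this variable, because $a_q$ is not constant and $g$ is multilinear. Hence $g=a_qb+g'$, where $b$ is monotone and set-multilinear in $I\setminus A_q$, and $g'$ is computed by the circuit with $q$ set to zero. Now use induction on the number of nonzero gates.
\end{proof}

\subsubsection*{Expansion}
Let $P$ be a symmetric stochastic matrix indexed by $U$, with second largest eigenvalue $1-\lambda$. Every $S\subseteq U$ satisfies
\begin{equation}\label{eq:easycheeger}
P(S,U\setminus S)\ge\lambda\,|S|\,|U\setminus S|/|U|.
\end{equation}
Cheeger's inequality \cite{SJ89} gives a nonempty $S$ with $|S|\le|U|/2$ and $P(S,U\setminus S)\le\sqrt{2\lambda}\,|S|$.

\subsubsection*{Mixing Matrices}
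For a $w\times w$ matrix $M$, we use the following form of the cut norm \cite{FK99}:
\[
\|M\|_\square=\max_{\xi,\xi'\in[-1,1]^w}|\xi^{\top}M\xi'|,
\qquad
\err(M)=\frac1w\,\|M-J/w\|_\square .
\]
The maximum is attained at sign vectors. The norm is at most the sum of the absolute values of the entries, and it does not grow on passing to a submatrix. Moreover,
\begin{equation}\label{eq:rows}
\sum_u\Bigl|\sum_vM(u,v)\Bigr|\le\|M\|_\square,
\qquad
\sum_u\max_v|M(u,v)|\le\|M\|_\square .
\end{equation}
For the second inequality, take a random sign vector $\xi'$ and note that $\E|(M\xi')_u|\ge|M(u,v)|$ for every $v$.

A nonnegative matrix $Q$ is \emph{$\theta$-mixing} if its row sums are at most $1$, its entries are at most $\theta$, and $\err(Q)\le\theta$. An average of $\theta$-mixing matrices is $\theta$-mixing. We need the usual counting lemma for paths.

\begin{lemma}\label{lem:count}
Let $Q_1,\dots,Q_k$ be $\theta$-mixing, and let $g_0,\dots,g_k:[w]\to[0,1]$ have averages $\bar g_0,\dots,\bar g_k$. Then
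\[
\Bigl|\sum_{u_0,\dots,u_k}\ \prod_{i=0}^kg_i(u_i)\prod_{i=1}^kQ_i(u_{i-1},u_i)-w\prod_{i=0}^k\bar g_i\Bigr|\le k\theta w .
\]
\end{lemma}

\begin{proof}
The sum has the form $g_0^{\top}Q_1h$. Here $h\in[0,1]^w$, since all row sums are at most $1$. So the sum is within $\theta w$ of $\bar g_0\sum_uh(u)$. Apply induction to $\sum_uh(u)$.
\end{proof}

\section{Signed Discrepancy Implies $\epsilon$-Sensitive Bounds}\label{sec:transfer}

The next lemma is a variant of the correspondence between discrepancy and sensitivity in \cite{CDM21,CDGM22}. There the sign of the test function records whether a monomial occurs in the target. We drop that requirement, as in the generalized discrepancy method \cite{Kla07,She11}.

\begin{lemma}\label{lem:transfer}
Let $D$ be a set of at least three non-root vertices. Let $\Psi:\Maps(G)\to\R$ satisfy $\sum_\nu\Psi(\nu)=0$ and $\mu:=\bigl|\sum_{\nu\text{ acyclic}}\Psi(\nu)\bigr|>0$. Suppose that
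\[
\Bigl|\sum_\nu\Psi(\nu)\,a(\nu|_A)\,b(\nu|_B)\Bigr|\le\delta\mu
\]
for all partitions $(A,B)$ of $\{2,\dots,n\}$ that are balanced on $D$, and all functions $a,b$ with values in $[0,1]$. Then, for $\epsilon\in(0,1]$, the monotone complexity of $F(G)\pm\epsilon\cdot\ST(G)$ is at least $\epsilon/(2\delta)$. That of $\ST(G)$ is at least $1/\delta$.
\end{lemma}

\begin{proof}
Consider the linear functional $x^\nu\mapsto\Psi(\nu)$. Its absolute value on $F(G)\pm\epsilon\cdot\ST(G)$ is $\epsilon\mu$. Apply Lemma~\ref{lem:decomp} to a circuit of size $s$. Every product has coefficients at most $2$, so it is twice a product of two factors with coefficients in $[0,1]$. Hence $\epsilon\mu\le2s\delta\mu$. For $\ST(G)$ the same argument gives $\mu\le s\delta\mu$.
\end{proof}

\section{Low Discrepancy of a Layered Pointer Problem}\label{sec:pointer}

\begin{problem}[Layered pointer problem]\label{prob:pointer}
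There are disjoint layers $V_0,\dots,V_\ell$ of $w$ \emph{nodes} each, and we put $V_{\ell+1}=V_0$. A node $u\in V_k$ has a uniformly random bit $z_u$ and two random pointers $p_0(u),p_1(u)\in V_{k+1}\cup\{\bot\}$.

The nodes of $V_0$ are called \emph{switches}, and they have $p_0(u)=\bot$. For every other pair $(k,e)\ne(0,0)$ we are given a $\theta$-mixing matrix $Q_{k,e}$, and
\[
\Pr[p_e(u)=v]=Q_{k,e}(u,v)\qquad(u\in V_k,\ v\in V_{k+1}).
\]
The remaining probability is placed on $\bot$. All bits and pointers are independent. Let $f(p,z)=1$ if the map $u\mapsto p_{z_u}(u)$ has no cycle, and $f(p,z)=0$ otherwise.
\end{problem}

The pointers are public, and the bits are divided between Alice and Bob. Call a partition $(A,B)$ of the nodes \emph{balanced} if each side contains at least $\ell w/3$ nodes of $V_1\cup\dots\cup V_\ell$. The switches may be divided in any way. We write $z_A,z_B$ for the bits of the two players.

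\begin{theorem}\label{thm:pointer}
There are absolute constants $\ell\in\mathbb N$ and $c,\theta>0$ such that the following holds for all large $w$ and all $\theta$-mixing matrices $Q_{k,e}$. There is a real function $\Phi(p,z)$ with $\E[\Phi]=0$ and $\E[\Phi f]\ne0$, such that
\[
\bigl|\E[\Phi(p,z)\,a(p,z_A)\,b(p,z_B)]\bigr|\le2^{-cw/2}\,\bigl|\E[\Phi f]\bigr|
\]
for all balanced partitions $(A,B)$ and all functions $a,b$ with values in $[0,1]$.
\end{theorem}

\subsection{The Test Function}

Throughout this section, $c$ is a sufficiently small absolute constant,
\[
\ell=\lceil132\ln(1/c)\rceil,\qquad\theta=c^{30},
\]
and $w$ is large in terms of $c$.

Let $\psi$ be the pointer map with all switches turned on. That is, $\psi(u)=p_1(u)$ for $u\in V_0$, and $\psi(u)=p_{z_u}(u)$ for all other $u$. This map does not depend on the bits of the switches. Its values are independent, with $\theta$-mixing transition matrices
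\[
Q_0=Q_{0,1},\qquad Q_k=\tfrac12(Q_{k,0}+Q_{k,1})\quad(1\le k\le\ell).
\]

All paths and cycles below go from each layer to the next, and cycles are simple. The \emph{weight} $\wt$ of a path or cycle is the product of the entries of the $Q_k$ along its arcs. So a cycle $C$ has $\wt(C)=\Pr[C\subseteq\psi]$. The weight of a collection of paths is the product of their weights.

A \emph{segment} is a path $(u_0,\dots,u_\ell)$ with $u_k\in V_k$. The segments with a given first node have total weight at most $1$. Let $\sw(C)$ be the set of switches on a cycle $C$, and let $\Cyc_j$ be the set of cycles with exactly $j$ switches. A cycle in $\Cyc_j$ consists of $j$ disjoint segments and $j$ arcs from $V_\ell$ to $V_0$. Put $Z_j=\sum_{C\in\Cyc_j}\wt(C)$.

\begin{lemma}\label{lem:many}
There is an integer $j$ with $cw/2\le j\le cw$ and $Z_j\ge c^{j/10}$.
\end{lemma}

Fix such a $j$ and write $Z=Z_j$. For $S\subseteq V_0$, let $\chi_S(z)=\prod_{u\in S}(2z_u-1)$. Our test function is
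\begin{equation}\label{eq:Phi}
\Phi(p,z)=\sum_{C\in\Cyc_j}\one[C\subseteq\psi]\;\chi_{\sw(C)}(z).
\end{equation}
The idea of testing against a parity whose positions are hidden from their owner comes from Sherstov's pattern matrix method \cite{She11}.

\begin{lemma}\label{lem:corr}
$\E[\Phi]=0$ and $|\E[\Phi f]|\ge4^{-j}Z$.
\end{lemma}

\begin{lemma}\label{lem:rect}
For every balanced partition and all $a,b$ as in Theorem~\ref{thm:pointer}, we have $|\E[\Phi ab]|\le3c^{j/10}Z$.
\end{lemma}

Theorem~\ref{thm:pointer} follows from these lemmas, because $3(4c^{1/10})^j\le2^{-j}\le2^{-cw/2}$. We now prove them in order.

\subsection{The Weight of Long Cycles}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $m=\lfloor cw\rfloor$. We first choose $m$ disjoint segments, and then join most of them into a cycle.

Given fewer than $m$ segments, Lemma~\ref{lem:count} shows that the segments avoiding them have total weight at least $w((1-c)^{\ell+1}-\ell\theta)\ge w/2$. So the sets of $m$ disjoint segments have total weight at least
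\begin{equation}\label{eq:segments}
(w/2)^m/m!\ge(2c)^{-m}.
\end{equation}

Fix such a set. For two of its segments $\sigma,\sigma'$, let $M(\sigma,\sigma')$ be the entry of $Q_\ell$ from the last node of $\sigma$ to the first node of $\sigma'$. Put $h=\lceil m/500\rceil$ and $K=2\cdot10^6$. Form a random digraph on the $m$ segments by including each arc $(\sigma,\sigma')$ independently with probability $KM(\sigma,\sigma')/c$. This number is at most $K\theta/c\le1$.

Any disjoint sets $X,Y$ of $h$ segments satisfy
\[
M(X,Y)\ge h^2/w-\theta w\ge h^2/(2w)\ge cm/10^6 .
\]
So the probability that there is no arc from $X$ to $Y$ is at most $e^{-2m}$. There are at most $3^m$ pairs $(X,Y)$. Hence, with probability at least $1/2$, there is an arc for every pair.

In that event the digraph has a long cycle, by the depth-first search argument of \cite{BKS12}. At some moment of the search, the finished vertices and the unvisited vertices are equal in number. No arc goes from the former to the latter, so both sets have fewer than $h$ elements. The other vertices lie on the stack and form a directed path. An arc from the last $h$ vertices of this path to its first $h$ vertices closes a cycle with at least $m-4(h-1)\ge0.99m$ vertices.

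The expected number of cycles with at least $0.99m$ vertices is therefore at least $1/2$. Summing over all possible cycles $O$ of such length gives
\begin{equation}\label{eq:closing}
\sum_O\ \prod_{(\sigma,\sigma')\in O}M(\sigma,\sigma')\ge\tfrac12(c/K)^m .
\end{equation}

A set of $m$ disjoint segments, with a cycle $O$ through $j$ of them, is determined by a member of $\Cyc_j$ and a set of $m-j$ further disjoint segments. The latter sets have total weight at most
\[
\binom w{m-j}\le(100ew/m)^{m/100}\le(600/c)^{m/100}.
\]
By \eqref{eq:segments} and \eqref{eq:closing}, some $j\in[0.99m,m]$ has
\[
Z_j\ge\frac1{2m}\,(2K)^{-m}\,(c/600)^{m/100}\ge c^{m/20}\ge c^{j/10}.\qedhere
\]
\end{proof}

\subsection{Correlation with Acyclicity}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
Averaging over the bits of the switches gives $\E[\Phi]=0$.

The cycles of $u\mapsto p_{z_u}(u)$ are the cycles of $\psi$ on which all switches have bit $1$. Therefore
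\[
f=\prod_{O\text{ a cycle of }\psi}\Bigl(1-\prod_{u\in\sw(O)}z_u\Bigr).
\]
The sets $\sw(O)$ are nonempty and disjoint. If $C\in\Cyc_j$ is a cycle of $\psi$, and $\psi$ has $X$ other cycles, it follows that
\[
-\E\bigl[f\chi_{\sw(C)}\bigm|\psi\bigr]=2^{-j}\prod_{O\ne C}\bigl(1-2^{-|\sw(O)|}\bigr)\ge2^{-j-X}.
\]

Condition on $C\subseteq\psi$. This does not change the distribution of $\psi$ outside $C$. The cycles of $\Cyc_i$ through a given switch have total weight at most $\theta$, since the last arc has weight at most $\theta$ and all row sums are at most $1$. Also, $\psi$ has at most $w/i_0$ cycles with more than $i_0$ switches. Taking $i_0=\lceil\theta^{-1/2}\rceil$ gives
\[
\E[X\mid C\subseteq\psi]\le w(i_0\theta+1/i_0)\le3\sqrt\theta\,w\le j .
\]
By Jensen's inequality, $\E[2^{-X}\mid C\subseteq\psi]\ge2^{-j}$. Summing over $C$ gives $-\E[\Phi f]\ge4^{-j}Z$.
\end{proof}

\subsection{Discrepancy Under Every Balanced Partition}

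\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Fix a balanced partition. A segment $(u_0,\dots,u_\ell)$ is \emph{unfair} if one of the players owns fewer than $\log_2(1/c)$ of the nodes $u_1,\dots,u_\ell$. A cycle of $\Cyc_j$ is \emph{bad} if at least $j/10$ of its segments are unfair.

\medskip\noindent\emph{Step 1: bad cycles have little weight.}
Let $b_k$ be the fraction of $V_k$ owned by Bob, so $b_1+\dots+b_\ell\ge\ell/3$. Apply Lemma~\ref{lem:count} with $g_0=1$. For $k\ge1$, let $g_k$ be $1/2$ on Bob's nodes and $1$ on Alice's. Then $\prod_k\bar g_k=\prod_{k\ge1}(1-b_k/2)\le e^{-\ell/6}$. A segment on which Bob owns too few nodes has $\prod_kg_k(u_k)>c$. The same argument applies to Alice. So the unfair segments have total weight at most
\[
(2w/c)\,(e^{-\ell/6}+\ell\theta)\le c^{20}w .
\]

All segments together have weight at most $w$. For a fixed set of $j$ segments, the choices of arcs leaving their last nodes have total weight at most $1$. Hence
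\begin{equation}\label{eq:bad}
\sum_{C\text{ bad}}\wt(C)\le\frac{2^jw^jc^{2j}}{j!}\le(2ew/j)^jc^{2j}\le(12c)^j\le c^{j/10}Z .
\end{equation}
This bounds the contribution of the bad cycles to $\E[\Phi ab]$.

Let $\Cyc^A$ consist of the cycles of $\Cyc_j$ that are not bad and on which Alice owns at least $j/2$ switches. Let $\Cyc^B$ consist of the other cycles that are not bad. Write $\Phi^A$ and $\Phi^B$ for the corresponding parts of \eqref{eq:Phi}. We show that $|\E[\Phi^Aab]|\le c^{j/10}Z$. The proof for $\Phi^B$ is the same with the players exchanged, and the lemma then follows from \eqref{eq:bad}.

\medskip\noindent\emph{Step 2: resampling Bob's bits.}
Let $z'$ agree with $z$ on $A$ and have fresh uniform bits on $B$. Let $\psi'$ be defined from $(p,z')$ as $\psi$ was from $(p,z)$. By the Cauchy--Schwarz inequality,
\[
|\E[\Phi^Aab]|^2\le\E_{p,z_A}\bigl(\E_{z_B}[\Phi^Ab]\bigr)^2
=\E\bigl[\Phi^A(p,z)\,\Phi^A(p,z')\,b(p,z_B)\,b(p,z'_B)\bigr].
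\]
Expand the right side as a sum over pairs of cycles $C,C'$. The bits of Alice's switches occur only in the two parities. So a pair contributes zero unless $\sw(C)\cap A=\sw(C')\cap A$. Therefore
\begin{equation}\label{eq:cs}
|\E[\Phi^Aab]|^2\le\sum_{C\in\Cyc^A}\wt(C)\,\Gamma(C),
\qquad
\Gamma(C)=\sum_{\substack{C'\in\Cyc_j\\ \sw(C')\supseteq\sw(C)\cap A}}\Pr[C'\subseteq\psi'\mid C\subseteq\psi].
\end{equation}

\medskip\noindent\emph{Step 3: bounding $\Gamma(C)$.}
Fix $C\in\Cyc^A$ and condition on $C\subseteq\psi$. This event is an intersection of events about single nodes, so the values of $\psi'$ remain independent. Say that the step from $u$ to $\psi'(u)$ \emph{follows $C$} if $u\in C$, and either $u$ is a switch or $z'_u=z_u$. Call every other step \emph{free}.

For $u\in V_k$ and $v\in V_{k+1}$, we claim that
\begin{equation}\label{eq:free}
\Pr[\text{the step from $u$ is free and goes to $v$}]\le Q_k(u,v).
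\end{equation}
If $u\notin C$, this is an equality. If $u\in C$, a free step requires that $k\ge1$, that Bob owns $u$, and that $z'_u\ne z_u$. The last event has probability $1/2$. The step then uses the pointer that $\psi$ did not use, and given $z_u$ this pointer has its original distribution. So the probability in \eqref{eq:free} is at most $\frac12\max_eQ_{k,e}(u,v)\le Q_k(u,v)$.

Fix a set $S$ of $j$ switches. For $u\in S$, let $r(u)$ be the probability that $\ell+1$ steps of $\psi'$ lead from $u$ into $S$. A cycle $C'$ with $\sw(C')=S$ consists of one such path for each $u\in S$. These paths use the values of $\psi'$ on disjoint sets of nodes. By independence,
\begin{equation}\label{eq:prod}
\sum_{C':\,\sw(C')=S}\Pr[C'\subseteq\psi'\mid C\subseteq\psi]\le\prod_{u\in S}r(u).
\end{equation}
Write $r=r_0+r_1$, where $r_0$ accounts for the paths with no free step. Then $r_0(u)=0$ for $u\notin C$. If $u$ begins a segment of $C$ that is not unfair, then $r_0(u)\le c$, because at least $\log_2(1/c)$ of Bob's bits must be unchanged.

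To bound $r_1$, put $Y_0=Y_{\ell+1}=S$ and $Y_k=C\cap V_k$ for $1\le k\le\ell$. In a path counted by $r_1$, consider the first maximal run of free steps. It starts in some $Y_k$ and ends in some $Y_{k'}$ with $k<k'$. The part before the run follows $C$, so it is determined by the first node of the run and has probability at most $1$. The possible parts after the run have total probability at most $1$. By \eqref{eq:free} and Lemma~\ref{lem:count},
\[
\sum_{u\in S}r_1(u)\le\sum_{0\le k<k'\le\ell+1}\one_{Y_k}^{\top}Q_k\cdots Q_{k'-1}\one_{Y_{k'}}
\le\ell^2\bigl(j^2/w+(\ell+1)\theta w\bigr)\le2\ell^2cj .
\]

Remove from $S$ the first nodes of the unfair segments of $C$. At least $0.9j$ nodes remain, and the average of $r$ over them is at most $3\ell^2c<1$. On the removed nodes, $r\le1$. By the inequality of arithmetic and geometric means, the product in \eqref{eq:prod} is at most $(3\ell^2c)^{0.9j}$.

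Since $|\sw(C)\cap A|\ge j/2$, at most $\binom w{\lfloor j/2\rfloor}\le(12/c)^{j/2}$ sets $S$ occur in $\Gamma(C)$. As $\ell=O(\log(1/c))$ and $c$ is small,
\[
\Gamma(C)\le(12/c)^{j/2}(3\ell^2c)^{0.9j}\le c^{0.3j}.
\]
Now \eqref{eq:cs} and Lemma~\ref{lem:many} give $|\E[\Phi^Aab]|^2\le c^{0.3j}Z\le c^{0.2j}Z^2$, as required.
\end{proof}

\section{Embedding the Pointer Problem in an Expander}\label{sec:embed}

\subsection{A Mixing Minor of Linear Size}

We first show that any constant spectral gap yields a minor of linear size that mixes as well as we like. Random walks were used to build minors in expanders by Krivelevich and Nenadov \cite{KN21}.

\begin{lemma}\label{lem:minor}
For all $\beta,\tau\in(0,1]$ there is $\zeta>0$ such that the following holds for large $N$. Let $(U,P)$ be a $\beta$-expander in $G$ with $|U|=N$. Then there are $W\ge\zeta N$ disjoint connected sets $X_1,\dots,X_W\subseteq U$ and a nonnegative $W\times W$ matrix $M$ with $\err(M)\le6\tau$, such that $M(i,i')>0$ only if $i\ne i'$ and $X_i,X_{i'}$ are adjacent.
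\end{lemma}

\begin{proof}
Replace $P$ by its average with the identity matrix, and halve $\beta$. Then $P^s-J/N$ has spectral norm at most $(1-\beta)^s$ for every $s$. Put $\kappa=\beta/8$. Choose $\rho\in(0,1)$ so small that
\[
s=\Bigl\lceil\frac1\beta\ln\frac2{\rho\kappa\tau}\Bigr\rceil
\qquad\text{satisfies}\qquad
\frac{2s\rho}\kappa\le\tau .
\]
Set $d=10/\tau^2$ and $t=\lceil16d(s+1)^2/(\rho\kappa\tau)\rceil$. All these numbers depend only on $\beta$ and $\tau$. Finally, let
\[
m=\lfloor\kappa N/t\rfloor,\qquad W=\lfloor\rho m\rfloor,\qquad L=N/(Wt).
\]
For large $N$ we have $L\le2/(\rho\kappa)$, so we may take $\zeta=\rho\kappa/(2t)$.

\medskip\noindent\emph{Step 1: pieces.}
Take a maximal family of disjoint connected $t$-element subsets of $U$, and let $Y$ be its union. Every component of $G[U\setminus Y]$ has fewer than $t$ vertices. Suppose $|Y|<\kappa N$. Then some union $S$ of these components has $N/4\le|S|\le N/2$, and \eqref{eq:easycheeger} gives
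\[
\kappa N\le P(S,U\setminus S)=P(S,Y)\le|Y|,
\]
a contradiction. So we can fix $m$ members of the family, which we call \emph{pieces}. Select $W$ of them uniformly at random, and call them $X_1,\dots,X_W$.

\medskip\noindent\emph{Step 2: walks between the selected pieces.}
Give a walk $\omega=(v_0,\dots,v_s)$ in $U$ the \emph{mass}
\[
\mu(\omega)=\frac Lt\prod_{k=1}^sP(v_{k-1},v_k).
\]
Let $M_0(i,i')=(L/t)P^s(X_i,X_{i'})$ be the total mass of the walks from $X_i$ to $X_{i'}$. Replacing $P^s$ by $J/N$ would make each entry $1/W$. A vector in $[-1,1]^W$, extended to be constant on each $X_i$ and zero elsewhere, has squared length at most $Wt$. Hence
\[
\err(M_0)\le L(1-\beta)^s\le\tau .
\]
In particular, the entries of $M_0$ sum to at most $2W$. By \eqref{eq:rows}, its diagonal entries sum to at most $\tau W+1\le2\tau W$.

A walk between two different pieces meets at most $s$ other pieces. So the expected mass of the walks that join two different selected pieces and meet a third selected piece is at most
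\[
\frac Lt\cdot mt\cdot s\,(W/m)^3\le Ls\rho^2W\le\tau W .
\]
Fix a selection for which this mass is at most $\tau W$. Call a walk \emph{clean} if it joins two different selected pieces and meets no other selected piece. Let $M_1$ be the matrix of masses of clean walks. Then $\err(M_1)\le4\tau$.

\medskip\noindent\emph{Step 3: making the walks disjoint.}
Keep each clean walk independently with probability $d\mu(\omega)\le dL/t\le1$. Let $M_2(i,i')$ be the number of kept walks from $X_i$ to $X_{i'}$, divided by $d$.

For fixed sign vectors $\xi,\xi'$, the quantity $\xi^{\top}(M_2-M_1)\xi'$ is a sum of independent centred variables. Each is bounded by $1/d$, and their total variance is at most $2W/d$. By Bernstein's inequality, the sum exceeds $\tau W$ in absolute value with probability at most $2e^{-\tau^2dW/5}=2e^{-2W}$. There are $4^W$ pairs of sign vectors, so $\err(M_2)\le5\tau$ with probability $1-o(1)$.

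Since $P$ is doubly stochastic, the walks through a given vertex have mass at most $(s+1)L/t$. So a given kept walk meets another kept walk with probability at most $d(s+1)^2L/t\le\tau/8$. Delete all kept walks that meet another kept walk. The expected decrease in the sum of the entries of $M_2$ is at most $\tau W/4$. By Markov's inequality, the decrease is at most $\tau W$ with probability at least $3/4$. Some outcome therefore leaves pairwise disjoint clean walks whose matrix $M$ has $\err(M)\le6\tau$.

For each remaining walk from $X_i$ to $X_{i'}$, take its first visit to $X_{i'}$ and its last earlier visit to $X_i$. The vertices strictly between these visits lie in no selected piece. Add them to $X_i$. The enlarged sets are disjoint and connected, and they have the required adjacencies.
\end{proof}

\subsection{The Reduction}

From now on, $\ell,c,\theta$ are the constants of Theorem~\ref{thm:pointer}.

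\begin{lemma}\label{lem:reduction}
Let $G$ be a connected graph that contains a $\beta$-expander on $N$ vertices, with $N$ large. Then there are an instance of Problem~\ref{prob:pointer} with $w=\Omega_\beta(N)$, a distinct non-root vertex $v_u$ for each node $u$, and a map $\nu_{p,z}\in\Maps(G)$ for each outcome $(p,z)$ of positive probability, such that:
\begin{enumerate}
\item $\nu_{p,z}(v_u)$ depends only on $z_u$, and all other values of $\nu_{p,z}$ depend only on $p$;
\item $\nu_{p,z}$ is acyclic if and only if $f(p,z)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:minor} with $\tau$ sufficiently small in terms of $\ell$ and $\theta$. Call the sets $X_i$ \emph{cells}, and put $h=\lfloor\sqrt{6\tau}\,W\rfloor+1$. Since $h^2/W>6\tau W$,
\begin{equation}\label{eq:joined}
\text{any two disjoint families of $h$ cells have adjacent unions.}
\end{equation}
Form $4\ell+5$ disjoint groups of $g=\lfloor W/(4\ell+5)\rfloor$ cells. Assign four groups to each layer, and reserve the last group for the root. As $\tau$ is small, $g\ge20h$. Put $w=\lfloor g/2\rfloor$.

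\medskip\noindent\emph{The root set.}
The last group contains at least $h$ cells whose union $R_0$ is connected. Otherwise its components could be divided into two non-adjacent families of at least $h$ cells each, contrary to \eqref{eq:joined}. By \eqref{eq:joined} again, fewer than $h$ cells of the other groups are not adjacent to $R_0$. Discard them.

The graph $G[U]$ has diameter $O_\beta(\log N)$, because a power of that order of the lazy walk matrix has only positive entries. Take a shortest path from the root to $U$, and continue it by a shortest path to $R_0$ inside $U$. Let $R$ be the union of this path with $R_0$. Discard the $O_\beta(\log N)\le h$ cells of the other groups that meet the path. Now $R$ is connected and contains the root. It is disjoint from, and adjacent to, every remaining cell of the other groups.

\medskip\noindent\emph{The nodes.}
For each layer we choose $w$ disjoint quadruples of cells $(\In_u,\Br_u,\Out^0_u,\Out^1_u)$. A quadruple has one cell from each of the four groups of the layer, and $\Br_u$ must be adjacent to the other three cells. This can be done greedily. Each group always has at least $g-2h-w\ge3h$ available cells. By \eqref{eq:joined}, for each of the other three groups, fewer than $h$ candidates for $\Br_u$ have no available neighbour in that group. The quadruples are the nodes of the layer.

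\medskip\noindent\emph{The matrices.}
For $(k,e)\ne(0,0)$, $u\in V_k$ and $u'\in V_{k+1}$, let $Q'_{k,e}(u,u')$ be $W/w$ times the entry of $M$ for the pair of cells $(\Out^e_u,\In_{u'})$. Then
\[
\err(Q'_{k,e})\le\tau':=6\tau(W/w)^2=O(\tau\ell^2).
\]
Scale every row whose sum exceeds $1$ so that its sum is $1$. Then set to zero every row that has an entry larger than $\theta$. By \eqref{eq:rows}, the first operation lowers the sum of the entries by at most $\tau'w$. The second affects at most $2\tau'w/\theta$ rows, once $w\ge2/\theta$. The resulting matrix $Q_{k,e}$ has $\err(Q_{k,e})\le2\tau'+2\tau'/\theta\le\theta$, so it is $\theta$-mixing.

Put $\In_\bot=R$. In every outcome of positive probability, $\Out^e_u$ is adjacent to $\In_{p_e(u)}$ for all $u$ and $e$.

\medskip\noindent\emph{The maps.}
To \emph{drain} a connected set through an edge leaving it, orient a spanning tree of the set towards the inner end of the edge, and send that end across the edge. Orient a spanning tree of $R$ towards the root. Drain $\In_u$ through a fixed edge to $\Br_u$. Drain $\Out^e_u$ through an edge to $\In_{p_e(u)}$.

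Fix a spanning tree of $\Br_u$, and an edge from $\Br_u$ to each $\Out^e_u$. Let $t_*\in\Br_u$ be the end of the edge from $\In_u$, and let $t_e\in\Br_u$ be the end of the edge to $\Out^e_u$. Let $v_u$ be the median of $t_*,t_0,t_1$ in the tree. The tree paths from $v_u$ to these three vertices share only $v_u$. Let $\pi_e$ be the path from $v_u$ to $t_e$, extended by the edge into $\Out^e_u$.

Send each interior vertex of $\pi_e$ to its successor on $\pi_e$. Send $v_u$ to its successor on $\pi_{z_u}$. Send every other vertex of $\Br_u$ to its tree neighbour in the direction of $v_u$. Finally, send each vertex outside $R$ and the chosen cells to a neighbour that is closer to their union.

The first property holds by construction. The orbit of any vertex reaches $R$ or some $\In_u$. From $R$ it reaches the root. From $\In_u$ it passes through $v_u$ and $\Out_u^{z_u}$ into $\In_{p_{z_u}(u)}$. This proves the second property.
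\end{proof}

\section{$\epsilon$-Sensitive Lower Bound on Expanders}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the instance given by Lemma~\ref{lem:reduction} and the function $\Phi$ given by Theorem~\ref{thm:pointer}. Define
\[
\Psi(\nu)=\E\bigl[\Phi(p,z)\,\one[\nu_{p,z}=\nu]\bigr],
\qquad
D=\{v_u:u\in V_1\cup\dots\cup V_\ell\}.
\]
The sum of $\Psi$ over all maps is $\E[\Phi]=0$. Its sum over the acyclic maps is $\E[\Phi f]\ne0$.

Consider a partition of the non-root vertices that is balanced on $D$. Give each node $u$ to the owner of $v_u$. This is a balanced partition of the nodes. The restriction of $\nu_{p,z}$ to either player's vertices depends only on $p$ and that player's bits. By Theorem~\ref{thm:pointer}, the hypothesis of Lemma~\ref{lem:transfer} holds with $\delta=2^{-cw/2}$. Since $w=\Omega_\beta(N)$, the theorem follows.
\end{proof}

\section{Upper Bound for Graphs Without Large Expanders}\label{sec:upper}

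Let $\gamma\in(0,1/4)$ be a constant, to be chosen from $\alpha$. A \emph{layout} is a partition of $[n]$ into parts of size at most $\gamma n$, together with a set $H$ of at most $\gamma n$ vertices. An arc $(v,u)$ is \emph{crossing} if $v$ and $u$ lie in different parts and $u\notin H$. The \emph{cost} of $\nu\in\Maps(G)$ is the number of its crossing arcs $(v,\nu(v))$.

\begin{lemma}\label{lem:layouts}
There is $\beta=\beta(\gamma)>0$ such that the following holds for large $n$. If $G$ contains no $\beta$-expander on $\beta n$ or more vertices, then there are $q=\lceil2\gamma^{-2}\ln n\rceil$ layouts such that every $\nu\in\Maps(G)$ has cost at most $2\gamma n$ in one of them.
\end{lemma}

\begin{proof}
We first fix an arbitrary distribution on $\Maps(G)$ and find a layout of expected cost at most $\gamma n$. Let $K(v,u)=\Pr[\nu(v)=u]$, with a zero row for the root. Let $H$ be the set of columns whose sum exceeds $1/\gamma$, so that $|H|\le\gamma n$. Let $K'$ be $K$ with these columns set to zero. The matrix $M=\frac\gamma2(K'+K'^{\top})$ is symmetric, is supported on edges of $G$, and has row sums at most $1$.

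Now apply the standard recursive splitting along sparse cuts, starting from the partition with one part. Take $\beta\le\gamma$, and suppose that a part $U$ has more than $\gamma n$ vertices. Make the restriction of $M$ to $U$ stochastic by adding diagonal entries. The result is not a $\beta$-expander. So Cheeger's inequality gives a nonempty $S\subseteq U$ with $|S|\le|U|/2$ and $M(S,U\setminus S)\le\sqrt{2\beta}\,|S|$. Split $U$ into $S$ and $U\setminus S$, and repeat.

Each vertex lies in the set $S$ of at most $1+\log_2(1/\gamma)$ splits. The expected cost in the final layout is therefore at most
\[
(2/\gamma)\sqrt{2\beta}\,\bigl(1+\log_2(1/\gamma)\bigr)\,n,
\]
which is at most $\gamma n$ when $\beta$ is small.

By the minimax theorem, there is a distribution on layouts under which every $\nu$ has expected cost at most $\gamma n$. Draw $q$ independent layouts from it. Fix an arc. By Hoeffding's inequality, the fraction of samples in which it is crossing exceeds its expectation by more than $\gamma$ with probability at most $n^{-4}$. So for some sample this happens to no arc. Every $\nu$ then has average cost at most $2\gamma n$ over the $q$ layouts.
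\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take the layouts of Lemma~\ref{lem:layouts}. The \emph{profile} $\pi(\nu)\in\{0,\dots,n\}^q$ lists the costs of $\nu$. It determines the first layout in which the cost is at most $2\gamma n$. Let $T(\nu)$ be the set of heads of the crossing arcs of $\nu$ in that layout. Divide $\Maps(G)$ into classes according to the pair $(\pi,T)$. For a given class, we use its layout and put $B=(T\cup H)\setminus\{1\}$. Then $|B|\le3\gamma n$.

\medskip\noindent\emph{An expansion with few terms.}
For $\nu$ in the class and $v\in B$, let $\nxt(v)$ be the first vertex of $B\cup\{1\}$ in the sequence $\nu(v),\nu^2(v),\dots$, if there is one. For $Y\subseteq B$, put $h_Y(\nu)=0$ if some cycle of $\nu$ avoids $B$, or if $\nxt$ does not permute $Y$. Otherwise put
\[
h_Y(\nu)=(-1)^{|Y|}\sgn(\nxt|_Y).
\]
Suppose that every cycle of $\nu$ meets $B$. Then the sets $Y$ permuted by $\nxt$ correspond to the sets of cycles of $\nu$, and a set of $i$ cycles has $h_Y(\nu)=(-1)^i$. So in all cases $\sum_Yh_Y(\nu)$ is $1$ if $\nu$ is acyclic and $0$ otherwise. Consequently,
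\begin{equation}\label{eq:expansion}
F(G)\pm\epsilon\cdot\ST(G)=\sum_{(\pi,T)}\ \sum_{Y\subseteq B}\ \sum_{\nu\text{ in class }(\pi,T)}\bigl(2^{-|B|}\pm\epsilon\,h_Y(\nu)\bigr)\,x^\nu .
\end{equation}
All the coefficients on the right are nonnegative when $\epsilon\le2^{-3\gamma n}$. The number of triples $(\pi,T,Y)$ is $2^{O(\gamma\log(1/\gamma)n)}$, because $(n+1)^q=2^{o(n)}$.

\medskip\noindent\emph{Computing a coefficient with little memory.}
Fix $(\pi,T,Y)$. We describe a deterministic procedure that reads each value $\nu(v)$ at most once and outputs the coefficient of $x^\nu$ in the innermost sum.

The procedure keeps the partial profile and the set of heads of crossing arcs seen so far. It outputs $0$ at once if such a head is not in $T$. It also outputs $0$ if, at the end, these records differ from $(\pi,T)$. So we may assume that every arc between different parts ends in $B\cup\{1\}$.

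The procedure treats the parts one at a time, in a fixed order. A \emph{walk} starts at an unread non-root vertex of the current part. It follows $\nu$ until it arrives in $B\cup\{1\}$ or at a vertex that has already been read. In each part, the procedure first starts a walk at each vertex of $Y$, in a fixed order. It then starts walks at unread vertices until none remains. It raises a flag if either of the following happens.
\begin{enumerate}
\item[(i)] A walk from $Y$ stops outside $Y$, or stops where an earlier walk from $Y$ stopped.
\item[(ii)] A walk stops at a vertex outside $B$ that it has itself read.
\end{enumerate}

A walk from $Y$ that stops at an already read vertex outside $B$ has met either itself or an earlier walk from $Y$. In both cases $\nxt$ fails to permute $Y$. It follows that (i) happens exactly when $\nxt$ does not permute $Y$. A cycle that avoids $B$ lies within one part, and the first walk to enter it goes all the way round. So (ii) happens exactly when there is such a cycle. The flag is therefore raised exactly when $h_Y(\nu)=0$.

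To find the sign, order $Y$ by the times at which its walks start. Keep the set of values of $\nxt|_Y$ found so far, and update the parity of the number of inversions after each walk from $Y$. After reading all of $\nu$, the procedure knows the coefficient.

\medskip\noindent\emph{The circuit.}
The memory consists of the partial profile, two subsets of $B\cup\{1\}$, two subsets of the current part (the vertices read, and those of the current walk), and $O(\log n)$ further bits. So there are $2^{O(\gamma n)}$ states.

Assign to each final state its output. Assign to a state that reads $\nu(v)$ the polynomial $\sum_{u\sim v}x_{v,u}\,g_u$, where $g_u$ is the polynomial of the state reached when $\nu(v)=u$. Every run with nonzero output reads every value exactly once. So the initial state receives the innermost sum of \eqref{eq:expansion}.

Summing over $(\pi,T,Y)$ gives a monotone circuit of size $2^{O(\gamma\log(1/\gamma)n)}$, with an absolute implied constant. Choose $\gamma\le\alpha/3$ so small that this is at most $2^{\alpha n}$.
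\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Theorem~\ref{thm:lower} shows that (a) implies (b). Conversely, assume (b), and take $\beta$ from Theorem~\ref{thm:upper} with $\alpha=\eta/2$. If a large $G_n$ had no $\beta$-expander on $\beta n$ or more vertices, there would be circuits of size $2^{\eta n/2}$ for $\epsilon=2^{-\eta n}$. This contradicts (b).
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Does the bound $2^{\Omega(n)}$ on expanders hold for every $\epsilon>0$? By Hrube\v{s}'s theorem, this is equivalent to a $2^{\Omega(n)}$ lower bound on set-multilinear circuits for $\ST(G)$. Our test function shows that, in any signed decomposition of $\ST(G)$ into products balanced on $D$, the largest absolute coefficients of the products add up to $2^{\Omega(n)}$. It does not exclude a few products with very large coefficients.

\item Is there an $\epsilon$-sensitive lower bound of $2^{\Omega(k)}$ for every bounded-degree graph of treewidth $k$? We have proved this when $k=\Omega(n)$. Square grids are a natural next case, since they have no large mixing minors.

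\item Is there a strongly exponential $\epsilon$-sensitive lower bound for a polynomial with $0/1$ coefficients and polynomial-size formulas? This would combine the robustness of Theorem~\ref{thm:lower} with an upper bound of the kind obtained in \cite{CFMSY25}.
\end{itemize}

\begin{thebibliography}{CFMSY25}

\bibitem[BKS12]{BKS12} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B} 102, 2012.

\bibitem[BPTW10]{BPTW10} J.~B\"ottcher, K.~P.~Pruessmann, A.~Taraz and A.~W\"urfl. Bandwidth, expansion, treewidth, separators and universality for bounded-degree graphs. \emph{European J. Combin.} 31, 2010.

\bibitem[CDGM22]{CDGM22} A.~Chattopadhyay, R.~Datta, U.~Ghosal and P.~Mukhopadhyay. Monotone complexity of spanning tree polynomial re-visited. \emph{ITCS} 2022. arXiv:2109.06941.

\bibitem[CDM21]{CDM21} A.~Chattopadhyay, R.~Datta and P.~Mukhopadhyay. Lower bounds for monotone arithmetic circuits via communication complexity. \emph{STOC} 2021.

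\bibitem[CFMSY25]{CFMSY25} B.~Cavalar, T.~B.~Fabris, P.~Mukhopadhyay, S.~Srinivasan and A.~Yehudayoff. Negations are powerful even in small depth. arXiv:2512.19515, 2025.

\bibitem[CGM22]{CGM22} A.~Chattopadhyay, U.~Ghosal and P.~Mukhopadhyay. Robustly separating the arithmetic monotone hierarchy via graph inner-product. \emph{FSTTCS} 2022, LIPIcs 250, 12:1--12:20.

\bibitem[FK99]{FK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.

\bibitem[Hru20]{Hru20} P.~Hrube\v{s}. On $\epsilon$-sensitive monotone computations. \emph{Computational Complexity} 29, 2020.

\bibitem[JS82]{JS82} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM} 29, 1982.

\bibitem[Kla07]{Kla07} H.~Klauck. Lower bounds for quantum communication complexity. \emph{SIAM J. Comput.} 37, 2007.

\bibitem[KN21]{KN21} M.~Krivelevich and R.~Nenadov. Complete minors in graphs without sparse cuts. \emph{Int. Math. Res. Not.}, 2021.

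\bibitem[Raz26]{Raz26} R.~Raz. Exponential lower bounds for non-commutative circuits. arXiv:2612.06725, 2026.

\bibitem[She11]{She11} A.~A.~Sherstov. The pattern matrix method. \emph{SIAM J. Comput.} 40, 2011.

\bibitem[SJ89]{SJ89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. and Comput.} 82, 1989.

\bibitem[Val80]{Val80} L.~G.~Valiant. Negation can be exponentially powerful. \emph{Theoret. Comput. Sci.} 12, 1980.

\bibitem[Yeh19]{Yeh19} A.~Yehudayoff. Separating monotone VP and VNP. \emph{STOC} 2019.

\end{thebibliography}
\end{document}
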